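\documentclass[11pt,a4paper]{article}
\usepackage[left=30mm,right=30mm,top=30mm,bottom=32mm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\area}{\operatorname{area}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}

\begin{document}

\title{Minimal Delaunay triangulations of random hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ebbens, Parlier and Vegter showed that the least number of vertices of a simplicial Delaunay triangulation by shortest paths of a hyperbolic surface of genus $g$ ranges from order $\sqrt g$ to order $g$, and they asked for its behavior on a random surface. We show that for the Weil--Petersson measure the answer is $g^{2/3}$, up to powers of $\log g$. First, we construct such a triangulation on a typical surface. Then, we prove that a typical surface has no simplicial Delaunay triangulation with substantially fewer vertices, whether or not the edges are shortest paths. The second part combines a formula for the Weil--Petersson measure in terms of edge lengths with an entropy bound for embeddings of cubic graphs.
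\end{abstract}

\medskip
\noindent\textbf{2012 ACM Subject Classification.} Computational Geometry, Graphs and Surfaces.

\section{Introduction}\label{sec:intro}

Delaunay triangulations of closed hyperbolic surfaces can be computed by incremental insertion \cite{BTV,EITV,DPP} and by edge flips \cite{DST}. A recurring difficulty is that the Delaunay triangulation of a small point set has loops and multiple edges. The usual remedy is to start from a net of auxiliary points \cite{BTV,DDLPT,DPP}, and for general surfaces these nets have size at least linear in the genus.

Ebbens, Parlier and Vegter \cite{EPV} studied how many points are really needed. A \emph{distance Delaunay triangulation} of a surface $X$ is a simplicial Delaunay triangulation whose edges are shortest paths, and $\omega(X)$ is the least number of vertices of such a triangulation. They proved that $\omega(X)\le 151g$ in genus $g$, and that linear growth occurs on surfaces that look like long chains of pairs of pants. At the other extreme, they found highly special surfaces on which $\omega$ equals the topological minimum of Jungerman and Ringel \cite{JR}, which has order $\sqrt g$. They asked how $\omega$ behaves on a surface chosen at random according to the Weil--Petersson measure on the moduli space $\mcM_g$. To our knowledge, neither of the two bounds has been improved in order of growth for random surfaces.

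We show that neither extreme is typical. Let $\omega_0(X)\le\omega(X)$ be the least number of vertices of a simplicial Delaunay triangulation of $X$, with no condition on the edges.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that a Weil--Petersson random surface $X\in\mcM_g$ satisfies
\[
\frac{g^{2/3}}{(\log g)^{10}}\;\le\;\omega_0(X)\;\le\;\omega(X)\;\le\; g^{2/3}(\log g)^{C}
\]
with probability tending to $1$ as $g\to\infty$.
\end{theorem}

The two bounds are Theorems~\ref{thm:upper} and~\ref{thm:lower}. The exponent can be guessed as follows. With $n$ evenly spread vertices, each vertex has about $g/n$ neighbors. If these were chosen at random, there would be about $(g/n)^2$ double edges, and the probability of having none would be about $\exp(-c(g/n)^2)$. On the other hand, a surface offers only $\exp(O(n\log g))$ essentially different choices of $n$ points. The two effects balance when $n$ is near $g^{2/3}$.

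The upper bound rests on a count of the paths of length up to $\log g$ between any two points of a typical surface. It builds on the tangle-free property of Monk and Thomas \cite{MT} and on the estimates of Nie, Wu and Xue \cite{NWX} for separating multicurves. Polynomial counts inside tangle-free subsurfaces were used before by Lipnowski and Wright \cite{LW}. Around each short geodesic we place three points, as in the standard cycles of \cite{EPV}.

The lower bound has to exclude every choice of vertices. The model for such statements is the work of Guth, Parlier and Young \cite{GPY}, who compared the volume of the surfaces carrying a given structure with the volume of $\mcM_g$; see \cite{HKMT} for an application to shortest path embeddings. That method is accurate up to factors $C^g$, whereas we have to detect a factor of about $\exp(-g^{2/3})$. We therefore use an exact formula for the Weil--Petersson measure in terms of the edge lengths of a triangulation, and compare it with Penner's integration scheme for cusped surfaces \cite{Pen92}. The correspondence between edge lengths and Penner's coordinates comes from discrete conformal geometry \cite{BPS}, and a relation between random planar Delaunay triangulations and the Weil--Petersson form appears in \cite{CDE}. The key observation is that the resulting weight of a triangulation depends only on its dual cubic graph, and not on how that graph is embedded. What remains is a combinatorial statement: very few embeddings of a cubic expander have few faces and a simplicial dual.

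We do not determine the correct power of $\log g$. We also do not know whether $\omega/\omega_0$ is typically bounded.

Section~\ref{sec:prelim} collects notation and known results. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. Two technical lemmas needed for the lower bound are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

We write a closed oriented hyperbolic surface of genus $g$ as $X=\mH/\Gamma$, and we refer to \cite{Bea,Bus} for hyperbolic trigonometry. Throughout, $g$ is sufficiently large and
\[
L=\log g,\qquad L'=L-50\log L .
\]
The letters $c$ and $C$ denote positive constants that do not depend on $g$ and may change from line to line. We will use that two disks in $\mH$ with radii $r,r'$ and centers at distance $d$ meet in a set of area at most
\begin{equation}\label{eq:lens}
Ce^{(r+r'-d)/2}.
\end{equation}

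\paragraph{Triangulations.}
A \emph{triangulation} is a connected oriented closed surface glued from finitely many triangles. If it has genus $g$ and $m$ vertices, then it has $E=6g-6+3m$ edges and $F=4g-4+2m$ triangles. It is \emph{simplicial} if it has no loops and no multiple edges. A geodesic triangulation of $X$ is \emph{Delaunay} if every triangle, lifted to $\mH$, is inscribed in a circle whose open disk contains no lift of a vertex. Every nonempty finite subset of $X$ is the vertex set of a Delaunay triangulation \cite{DST}. If every point of $X$ is within distance $R$ of a vertex, then circumradii are at most $R$ and edges have length at most $2R$.

\paragraph{Random surfaces.}
Let $V_{g,n}(b)$ be the Weil--Petersson volume of the moduli space of surfaces of genus $g$ with boundary lengths $b=(b_1,\dots,b_n)$. Put $V_{g,n}=V_{g,n}(0)$ and $V_g=V_{g,0}$. The function $V_{g,n}(b)$ is a polynomial of degree $6g-6+2n$ with nonnegative coefficients \cite{Mir07}. By \cite[Lemma 3.2]{Mir13}, it is at most $e^{(b_1+\dots+b_n)/2}V_{g,n}$, and $V_{g,n}\le V_{g+1,n-2}$ for $n\ge4$. Together with the asymptotics for $n\le3$ in \cite[Theorem 1.2]{MZ}, this gives
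\begin{equation}\label{eq:volumes}
V_{g,n}\le C\,\overline V_{2g-2+n}\ \text{ for all } g,n,\qquad V_{g,n}\ge c\,\overline V_{2g-2+n}\ \text{ for } n\le1,
\end{equation}
where $\overline V_j=(j-1)!\,(4\pi^2)^j/\sqrt j$.

\begin{definition}
A surface $X\in\mcM_g$ is \emph{typical} if it has the following two properties.
\begin{enumerate}
\item Its systole is at least $1/L$, its diameter is at most $40L$, and its Cheeger constant is at least $1/20$.
\item If a union of disjoint simple closed geodesics is the common boundary of two connected complementary subsurfaces, one of which has area $2\pi m$ with $m\le L^3$, then its length is at least $2mL'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
A random surface is typical with probability tending to $1$.
\end{lemma}

\begin{proof}
The first property is due to Mirzakhani \cite[Section 4]{Mir13}. The second is proved for fixed $m$ in \cite{NWX}, and we need it uniformly in $m$. Put $B=2mL'\le 2L^4$. Let the two pieces have signatures $(g_1,k)$ and $(g_2,k)$ with $2g_1-2+k=m$. There are at most $m+2$ such types, and $k\le 3m$. By Mirzakhani's integration formula \cite{Mir07}, the expected number of multicurves of a given type with length at most $B$ is at most
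\[
\frac1{V_g}\int_{b_1+\dots+b_k\le B}V_{g_1,k}(b)\,V_{g_2,k}(b)\,b_1\cdots b_k\,db .
\]
Here $V_{g_1,k}(b)\le(1+B)^{3m}V_{g_1,k}(b/(1+B))\le(1+B)^{3m}(Cm)^m$ and $V_{g_2,k}(b)\le e^{B/2}(C/g)^mV_g$, by \eqref{eq:volumes}. The expectation is therefore at most $(Cm)^m(1+B)^{9m}e^{B/2}g^{-m}\le(CL^{-11})^m$. The sum over all types and all $m$ tends to zero.
\end{proof}

\paragraph{Edge coordinates.}
To a geodesic edge $e$ of length $\ell_e$ we associate
\[
\lambda_e=\sinh(\ell_e/2),\qquad x_e=\log\lambda_e .
\]
Three numbers $\lambda_a,\lambda_b,\lambda_c$ belong to a hyperbolic triangle inscribed in a circle if and only if they are the sides of a nondegenerate Euclidean triangle. Let $R$ be the hyperbolic circumradius and consider a side with parameter $\lambda$. Let $A$ be the opposite angle in the Euclidean triangle; it is half of the central angle of the side. Let $s$ be the distance from the circumcenter to the side, and let $\beta$ be the angle between the side and the radius at either endpoint. Both are signed, and are positive if the center and the triangle lie in the same half-plane. Then
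\begin{equation}\label{eq:trig}
\lambda=\sinh R\,\sin A,\qquad \tanh s=\frac{\lambda\cos A}{\sqrt{\lambda^2+\sin^2A}},\qquad \tan\beta=\frac{\tanh s}{\lambda}=\frac{\cot A}{\cosh R}.
\end{equation}
Each angle of the hyperbolic triangle is the sum of the angles $\beta$ of its two sides. Let $D$ be the absolute value of the determinant of the three vertices in the hyperboloid model, and let $\alpha$ be the angle opposite to $a$. Then
\begin{equation}\label{eq:det}
D=\sinh\ell_b\sinh\ell_c\sin\alpha=\frac{4\lambda_a\lambda_b\lambda_c}{\tanh R},\qquad
\tan\frac{\area}2=\frac{D}{1+\cosh\ell_a+\cosh\ell_b+\cosh\ell_c}.
\end{equation}
The first of these follows by expanding the Gram determinant and applying Heron's formula.

We call a triangle \emph{large} if its area is at least $\pi/2$. A large triangle has $D\ge4$. Its sides have length at least $\pi/2$, since the area of a triangle is at most the length of any side. The angles of a triangulation with $m$ vertices add up to $2\pi m$, so at most $4m$ of its triangles are not large.

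For a triangulation $T$ and $x\in\mR^E$, define
\[
\Phi(x)=\sum_{\text{corners}}\frac{\lambda_a}{\lambda_b\lambda_c},\qquad \xi_e(x)=-\frac{\partial\Phi}{\partial x_e},
\]
where $a$ is the side opposite to the corner and $b,c$ are the adjacent sides. If the Euclidean triangles on the two sides of $e$ exist, and primes refer to the second one, then $\xi_e=2(\cos A+\cos A')/\lambda_e$. By \eqref{eq:trig}, the numbers $\xi_e$, $s+s'$ and $\beta+\beta'$ have the same sign. So a geodesic triangulation by inscribed triangles is Delaunay if and only if $\xi_e\ge0$ for all $e$. If all inequalities are strict, it is the only Delaunay triangulation of its vertex set.

Put $\mcC(T)=\{x:\xi_e(x)>0\text{ for all }e\}$. On $\mcC(T)$ all Euclidean triangles exist. Indeed, if $\lambda_e\ge\lambda_a+\lambda_b$ in one triangle, then $\xi_e>0$ forces the same failure for a strictly longer side of the triangle across $e$, and this cannot go on forever.

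\paragraph{Penner's cells.}
The same numbers $\lambda_e$ can be read as the lambda lengths of a cusped surface with a horocycle around each cusp. The length $h_v$ of the horocycle at $v$ is, up to a fixed factor, the sum of the terms of $\Phi$ over the corners at $v$. Put $u_v=-\frac12\log h_v$. Adding a vector $u$ to these coordinates adds $(Ku)_e=u_v+u_w$ to $x_e$, where $v,w$ are the endpoints of $e$.

Penner \cite{Pen87} proved that the sets $\mcC(T)$ are the top-dimensional cells of a decomposition of the space of such decorated surfaces. He also proved \cite{Pen92} that the Weil--Petersson form pulls back to a universal nonzero multiple of
\[
\sum_{\text{triangles}}(dx_a\wedge dx_b+dx_b\wedge dx_c+dx_c\wedge dx_a).
\]
By \cite[Section 2]{BL}, in genus $g$ with $n$ cusps this integral form has Pfaffian $2^g$ on the quotient of $\mathbb Z^E$ by its kernel, and the columns of $K$ span a sublattice of index $2$ of the kernel. Hence $dx$ equals $a_{g,n}$ times the product of the Weil--Petersson measure and $du$, where $a_{g,n}=2^{1-g}a^{3g-3+n}$ for a universal constant $a>0$. For a nonnegative function $f$ of the decorated surface this gives
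\begin{equation}\label{eq:penner}
\sum_T\frac1{|\Aut T|}\int_{\mcC(T)}f\,dx=\frac{a_{g,n}}{n!}\int_{\mcM_{g,n}\times\mR^n}f\,dX\,du,
\end{equation}
where $T$ runs over the triangulations of genus $g$ with $n$ vertices, up to orientation-preserving isomorphism.

\section{Upper bound for the number of vertices on a typical surface}\label{sec:upper}

We begin with the construction, which works on every typical surface.

\begin{theorem}\label{thm:upper}
Every typical surface of large genus $g$ has a distance Delaunay triangulation with at most $g^{2/3}L^{C}$ vertices.
\end{theorem}

We look for a point set that comes within a distance $R\approx L/3$ of every point of $X$. Its Delaunay edges have length at most $2R$, so we would like no two of its points to be joined by two paths of that length. We choose the points at random and delete those that violate this condition. Section~\ref{sec:paths} provides the estimates that make deletions rare in every ball. The construction fails near short geodesics, which receive three points each. The vertex set is defined in Section~\ref{sec:vertexset}, and its edges are examined in Section~\ref{sec:proofupper}. Throughout this section $X$ is typical.

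\subsection{Counting paths of length up to $\log g$}\label{sec:paths}

By a \emph{graph} in $X$ we mean a connected finite union $H$ of geodesic segments. Fix a base point $x\in H$. Take a thin regular neighborhood of $H$ and add to it all complementary components that are disks or annuli. Let $G(H)$ be the image of the fundamental group of the resulting surface in $\pi_1(X,x)$.

If $G(H)$ is nontrivial, then straightening the boundary turns this surface into a subsurface $Y(H)$ with geodesic boundary, or into a simple closed geodesic $Y(H)$, whose boundary we count as two copies of the curve. In both cases $Y(H)$ is the convex core of $G(H)$. If $H\subset H'$, then $G(H)\subset G(H')$ and $Y(H)\subset Y(H')$. If moreover the two groups differ, then the area increases by at least $2\pi$.

\begin{lemma}\label{lem:fill}
Let $H$ be a graph of length $s\le3L^2$ such that $G(H)$ is nontrivial. Then $\ell(\partial Y(H))\le2s$ and $\area Y(H)\le2\pi s/L'$. In particular, $G(H)$ is cyclic if $s<L'$.
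\end{lemma}

\begin{proof}
The first bound holds because straightening shortens curves. For the second we may assume that $Y=Y(H)$ is not a curve.

We first show that $\area Y\le2s$. Lift a component $O$ of $X\setminus H$ to the cover of $X$ associated with its fundamental group. Let $O^*$ be the convex core of that cover, or a point if $O$ is a disk, and let $d$ be the distance to $O^*$. The vector field $\tanh(d)\nabla d$, or $\tanh(d/2)\nabla d$ in the case of a disk, has norm at most $1$, vanishes on $O^*$, and has divergence $1$ elsewhere. Hence $\area O\le\area O^*+\ell(\partial O)$. The cores of positive area are the components of $X\setminus Y$, so summing over $O$ gives the claim.

If every component of $X\setminus Y$ had at most half the area of $X$, the bound on the Cheeger constant would give $\area X\le2s+40s$, which is false. So one component has more than half the area. Its complement is connected, contains $Y$, and has boundary length at most $2s$. Its area $2\pi m$ is at most $40s$, so $m\le L^3$. The second property of typical surfaces gives $2mL'\le2s$.
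\end{proof}

\begin{lemma}\label{lem:count}
There is a constant $c_1\ge1$ with the following properties.
\begin{enumerate}
\item For all $\tilde x,\tilde y\in\mH$ and $r\ge0$, at most $L^{c_1}(1+e^r/g)$ elements $\gamma\in\Gamma$ satisfy $d(\tilde x,\gamma\tilde y)\le r$.
\item For all $x\in X$, at most $L^{c_1}$ primitive closed geodesics $\gamma$ satisfy $\ell(\gamma)+d(x,\gamma)\le L'-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first count inside $Y=Y(H)$, for a graph $H$ of length at most $3L^2$. The $1$-neighborhood of $Y$ has area $O(L^2)$, so a maximal $(1/L)$-separated subset of $Y$ has $O(L^4)$ points. Consider either the closed geodesics of length at most $L$ in $Y$, or the geodesic paths of length at most $L$ in $Y$ between two given points, which we add to the subset. Each is homotopic to a concatenation of five geodesic paths of length at most $L/5+1$ between points of the subset. Paths of that length with given endpoints differ from a fixed one by loops of length at most $2L/5+2$. Any two of these loops commute by Lemma~\ref{lem:fill}, so they lie in a cyclic group. Since the systole is at least $1/L$, there are at most $L^2$ of them. In total there are $O((L^6)^5)\le L^{31}$ closed geodesics or paths.

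Next, let $\alpha$ be a geodesic path of length at most $L$ starting at $x$, and let $\mathcal A$ be a family of graphs containing $x$, each of length at most $L'-1$. Start with $H=\alpha$ and add members of $\mathcal A$ to $H$, one at a time, as long as some member enlarges $G(H)$. After $j\ge1$ steps, $Y(H)$ has area at least $2\pi(j-1)$. As long as $j\le2L+1$, Lemma~\ref{lem:fill} applies and gives
\[
(j-1)L'\le L+j(L'-1),
\]
that is, $j\le L+L'$. So the process stops with a graph $H$ of length at most $3L^2$ such that $G(H)$ contains the class of every loop at $x$ in $\alpha\cup A$, for every $A\in\mathcal A$.

For the second statement, let $\alpha$ be constant, and let $\mathcal A$ consist of the geodesics in question, each joined to $x$ by a shortest path. All these geodesics then lie in $Y(H)$.

For the first statement, suppose first that $r=L'-1$. We may assume that $\gamma=1$ is one of the elements counted. Let $\alpha$ be the projection of $[\tilde x,\tilde y]$, and let $\mathcal A$ consist of the projections of all the segments $[\tilde x,\gamma\tilde y]$ in question. Then all these $\gamma$ lie in $G(H)$, which we may assume to be nontrivial. Let $x',y'$ be the nearest points to $\tilde x,\tilde y$ in the convex $G(H)$-invariant lift of $Y(H)$. Nearest point projection is equivariant and does not increase distances. So the segments $[x',\gamma y']$ project to distinct paths of length at most $L$ in $Y(H)$, and there are at most $L^{31}$ of them. For larger $r$, cover the disk of radius $r$ by $O(e^{r-L'})$ disks of radius $L'-1$.
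\end{proof}

\subsection{Constructing the vertex set}\label{sec:vertexset}

Put $c_2=8c_1+20$ and
\[
\eta=c_2\log L,\qquad R=\tfrac13(L'-5\eta).
\]
A primitive closed geodesic is \emph{short} if its length is at most $4\eta$. By Lemma~\ref{lem:fill}, two distinct lines in $\mH$ that cover short geodesics are at distance at least $L'-8\eta>2R$. In particular, short geodesics are simple and pairwise disjoint.

\begin{definition}
Let $P_1$ consist of three equally spaced points on each short geodesic. A point $p\in X$ is \emph{allowed} unless one of the following holds:
\begin{enumerate}
\item[(a)] there is a nontrivial loop of length at most $2R+\eta$ based at $p$;
\item[(b)] a lift of $p$ is within distance $2R$ of two lifts of points of $P_1$ that lie on different lifts of short geodesics.
\end{enumerate}
Two distinct allowed points are \emph{in conflict} if they are joined by two distinct geodesic paths of length at most $2R$.
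\end{definition}

By (a), allowed points are at distance at least $R-2\eta\ge L/4$ from all short geodesics.

\begin{lemma}\label{lem:allowed}
If $x$ is at distance at least $R/2$ from all short geodesics, then the allowed points within distance $R-1$ of $x$ have area at least $cL^{-c_1}e^R$. The points in conflict with any given allowed point have area at most $CL^{c_1-c_2/2}e^R$.
\end{lemma}

\begin{proof}
Let $B\subset\mH$ be the disk of radius $R$ around a lift $\tilde x$. By Lemma~\ref{lem:count}, the projection $B\to X$ is at most $2L^{c_1}$-to-one. For the first claim it therefore suffices to show that the points of $B$ satisfying (a) or (b) have area $o(e^R)$.

A point satisfying (a) is at some distance $s$ from a primitive closed geodesic $\gamma$ of length $\ell\le2R+\eta$, with
\[
\cosh s\,\sinh(\ell/2)\le\sinh(R+\eta/2).
\]
As $\sinh(\ell/2)\ge e^{\ell/2}/(4L)$, we get $s\le R+\eta-\ell/2$. If the point comes from $B$, then $\ell+d(x,\gamma)\le3R+3\eta/2\le L'-1$, so at most $L^{c_1}$ geodesics $\gamma$ are involved. On each of them choose a $1$-dense set of at most $L$ points. Each chosen point has at most $2L^{c_1}$ lifts within distance $L$ of $\tilde x$, and only these lifts matter. By \eqref{eq:lens}, the total area is at most
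\[
CL^{2c_1+1}e^R\,\max_\gamma\, e^{\eta/2-\ell(\gamma)/4-d(x,\gamma)/2}.
\]
For each $\gamma$ either $\ell(\gamma)>4\eta$ or $d(x,\gamma)\ge R/2$. So the maximum is at most $L^{-c_2/2}$, and the area is $o(e^R)$.

For (b), only lifts of points of $P_1$ within distance $3R$ of $\tilde x$ matter. Since $3R+4\eta\le L'-1$, there are $O(L^{2c_1})$ of them. By \eqref{eq:lens}, each pair on different lines contributes area at most $Ce^{2R-(L'-8\eta)/2}\le L^Ce^{R/2}$. This proves the first claim.

A point in conflict with $p$ has a lift within distance $2R$ of both $\tilde p$ and $\gamma\tilde p$, where $\gamma\ne1$ and therefore $2R+\eta<d(\tilde p,\gamma\tilde p)\le4R$. By \eqref{eq:lens} and Lemma~\ref{lem:count}, these points have area at most
\[
CL^{c_1}\sum_{2R+\eta\le j\le4R+1}(1+e^j/g)\,e^{2R-j/2}\le CL^{c_1}e^R\big(e^{-\eta/2}+e^{3R}/g\big).
\]
Since $e^{3R}/g\le e^{-5\eta}$, the second claim follows.
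\end{proof}

\begin{lemma}\label{lem:poisson}
There is a set $P_2$ of at most $CL^{c_1+3}ge^{-R}$ allowed points, no two of them in conflict, such that every point of $X$ is within distance $R$ of $P_1\cup P_2$.
\end{lemma}

\begin{proof}
Take a Poisson process of intensity $\nu=L^{c_1+3}e^{-R}$ on the allowed points, and let $P_2$ be the set of its points that are in conflict with no other point of the process. Fix a $1$-dense set of $O(gL^2)$ points of $X$. Let $\mathcal B$ be the family of balls of radius $R-1$ around those of its points that are at distance at least $R/2$ from all short geodesics. Put $k=\lceil3L\rceil$. With probability tending to $1$:
\begin{enumerate}
\item the process has at most $8\pi g\nu$ points, and at least $cL^3$ points in each ball of $\mathcal B$;
\item no point of the process is in conflict with $k$ others;
\item no ball of $\mathcal B$ meets each of $k$ disjoint conflicting pairs.
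\end{enumerate}
The first item follows from Lemma~\ref{lem:allowed} and Poisson tail bounds. For the other two, let $\beta=CL^{c_1-c_2/2}e^R$. The expected numbers of offending configurations are at most $4\pi g\nu(\nu\beta)^k$ and $|\mathcal B|(Ce^R\nu^2\beta)^k$. Both tend to zero, because $e^R\nu^2\beta=CL^{3c_1+6-c_2/2}=o(1)$.

Fix an outcome with these properties and a ball in $\mathcal B$. A maximal family of disjoint conflicting pairs meeting the ball has fewer than $2k$ points, and every conflicting pair meeting the ball contains one of them. So at most $4k^2=O(L^2)$ points of the ball are deleted, and the ball contains a point of $P_2$. The points of the $1$-dense set that are not centers of balls in $\mathcal B$ are within distance $R/2+4\eta\le R-1$ of $P_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:proofupper}

\begin{proof}
Let $T$ be a Delaunay triangulation with vertex set $P_1\cup P_2$. The short geodesics have disjoint embedded collars of width $R$, each of area at least $ce^R/L$. Hence $|P_1|\le CLge^{-R}$, and $T$ has at most $g^{2/3}L^C$ vertices.

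We show that every edge has distinct endpoints and is the unique shortest path between them. This implies that $T$ is a distance Delaunay triangulation. Let $[\tilde p,\tilde q]$ be a lift of an edge from $p$ to $q$. Its length is at most $2R$. There are three cases.

If $p,q\in P_2$, the claim holds because $p$ and $q$ are allowed and not in conflict.

If $p,q\in P_1$, then $\tilde p$ and $\tilde q$ lie on the same lift of a short geodesic, of length $\ell$ say, and they are consecutive vertices on that line. So $p\ne q$, the edge has length $\ell/3$, and every other lift of $q$ is at distance at least $2\ell/3$ from $\tilde p$.

Finally, let $p\in P_1$ lie on a short geodesic of length $\ell$, and let $q\in P_2$. Suppose that another lift of $p$ is at least as close to $\tilde q$ as $\tilde p$ is. Since $q$ is allowed, it lies on the same line as $\tilde p$. Use Fermi coordinates along this line, with $\tilde p=(0,0)$ and $\tilde q=(u,s)$. Then $|u|\ge\ell/2$ and $|s|\ge L/4$. Let $(u_0,s_0)$ be the center of an empty disk with $\tilde p$ and $\tilde q$ on its boundary. The vertices $(\pm\ell/3,0)$ are not in its interior, so $|u_0|\le\ell/6$. Equating the distances from the center to $\tilde p$ and to $\tilde q$ gives
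\[
\cosh s\cosh s_0\cosh(u-u_0)-\sinh s\sinh s_0=\cosh s_0\cosh u_0 .
\]
Therefore
\[
1+\frac1{18L^2}\le\cosh(\ell/3)\le\cosh(u-u_0)\le1+\frac{\cosh u_0}{\cosh s}\le1+L^Cg^{-1/4},
\]
which is impossible for large $g$.
\end{proof}

\section{Lower bound for the number of vertices on a random surface}\label{sec:lower}

Together with Lemma~\ref{lem:typical} and Theorem~\ref{thm:upper}, the next result completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
The probability that $X\in\mcM_g$ has a simplicial Delaunay triangulation with at most $g^{2/3}L^{-10}$ vertices tends to zero as $g\to\infty$.
\end{theorem}

The proof has three parts. In Section~\ref{sec:measure} we bound the measure of the pairs $(X,Q)$, where $Q$ is a set of $m$ points with a prescribed Delaunay triangulation $T$, by a weight $w(T)$. We show that the weights of all triangulations add up to at most $V_g$, up to a factor $g^{O(m)}$. The weight does not change when a triangle is cut out, turned over and glued back. In Section~\ref{sec:rotation} we show that turning over a random set of triangles is very unlikely to produce a nearly simplicial triangulation with few vertices. In Section~\ref{sec:prooflower} we pass from pairs $(X,Q)$ to surfaces: a single good point set on $X$ yields a set of nearly good ones of measure at least $g^{-O(m)}$.

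We fix $\sigma=g^{-c_3}$, where $c_3$ is a sufficiently large absolute constant, as required in the appendices. In this section the constants $c$ and $C$ may depend on $c_3$, and $1\le m\le g$.

\subsection{The Weil--Petersson measure in edge coordinates}\label{sec:measure}

Let $T$ be a triangulation of genus $g$ with $m$ numbered vertices. Consider the vectors $x\in\mR^E$ for which all Euclidean triangles exist. Gluing the corresponding inscribed hyperbolic triangles gives a surface with total angle $\Theta_v(x)$ at the vertex $v$. The solutions of $\Theta_v(x)=2\pi$ for all $v$ describe smooth surfaces $X$ with points $q_1,\dots,q_m$ and a geodesic triangulation of type $T$. On the set of solutions we consider the measure
\[
\mu_T=\prod_v\delta(\Theta_v-2\pi)\,dx ,
\]
that is, the quotient of Lebesgue measure by $\prod_v d\Theta_v$. We only use it at Delaunay triangulations, where $\Theta$ is a submersion by \eqref{eq:definite} below.

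\begin{lemma}\label{lem:formula}
There is a number $b_g>0$, depending only on $g$, such that in these coordinates
\[
dX\,dq_1\cdots dq_m=b_g\,4^m\prod_{t}\tanh R_t\;\mu_T .
\]
Here $dX$ is the Weil--Petersson measure, $dq_i$ is area, and $R_t$ is the circumradius of the triangle $t$.
\end{lemma}

\begin{proof}
Identify $G=\mathrm{PSL}_2(\mR)$ with the unit tangent bundle of $\mH$, and normalize its Haar measure as area times angle. A flat connection on $T$ assigns elements $g_e\in G$ to the oriented edges, so that the product $g_{\partial t}$ around each triangle is the identity. A flat connection with Fuchsian holonomy amounts to a marked surface together with a unit tangent vector of its universal cover for each vertex. At such a connection the flatness equations are transversal, because $H^2(X;\mathrm{Ad})=0$. So these connections carry the measure
\begin{equation}\label{eq:gauge}
\prod_e dg_e\prod_t\delta(g_{\partial t}).
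\end{equation}
The quotient of \eqref{eq:gauge} by the Haar measure of the gauge group $G^m$ is the Reidemeister torsion with adjoint coefficients, which does not depend on $T$. Witten's theorem states that this torsion is the volume form of Goldman's symplectic structure, up to a normalizing factor depending only on $g$ \cite[Section 4]{Wit}; see \cite{HP} for a statement covering noncompact groups. Goldman's form is a constant multiple of the Weil--Petersson form \cite{Gol}. After integrating out the directions of the $m$ unit vectors, \eqref{eq:gauge} is therefore $(2\pi)^m\,dX\,dq_1\cdots dq_m$ times a number depending only on $g$.

We now compute \eqref{eq:gauge} near a geodesic triangulation. In polar coordinates $dg_e=\sinh\ell_e\,d\ell_e\,d\theta_e\,d\theta'_e$, where $\theta_e,\theta_e'$ are the directions of $e$ at its ends, measured from the unit vectors. The element $g_{\partial t}$ depends, up to conjugation, on the three lengths and on the three differences $\psi_i$ of directions at the corners of $t$. It is the identity when the $\psi_i$ are the angles $\alpha_i$ of the triangle with these lengths. Varying $\psi_i$ multiplies it by a rotation about the corresponding vertex. Under the identification of the Lie algebra with $\mR^{2,1}$, the unit infinitesimal rotation about a point of the hyperboloid is that point, and Haar measure is the determinant. Hence
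\[
\delta(g_{\partial t})=D_t^{-1}\prod_{i=1}^3\delta(\psi_i-\alpha_i).
\]
Integrating over the directions at a vertex $v$ leaves $2\pi\,\delta(\Theta_v-2\pi)$. Finally, $\sinh\ell_e\,d\ell_e=4\lambda_e^2\,dx_e$, and every edge occurs twice as a side of a triangle. By \eqref{eq:det} all the factors $\lambda_e$ cancel:
\[
\prod_e\sinh\ell_e\,d\ell_e\,\prod_tD_t^{-1}=4^{E-F}\prod_t\tanh R_t\;dx .
\]
Since $E-F=2g-2+m$, the lemma follows.
\end{proof}

We will not need the value of $b_g$. For a triangulation $T$ of any genus, define its \emph{weight} $w(T)$ as the Lebesgue measure of
\[
\{x\in\mcC(T):\ \sigma/8\le\lambda_e\le1/\sigma\text{ for all }e\}.
\]
The contribution of a triangle to $\Phi$ is symmetric in its three sides. Therefore \emph{$w(T)$ depends only on the abstract cubic graph dual to $T$}. Let $W_F$ be the sum of $w(T)/|\Aut T|$ over all triangulations with $F$ triangles, of all genera.

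\begin{lemma}\label{lem:total}
If $F=4g-4+2m$, then $b_gW_F\le g^{Cm}V_g$.
\end{lemma}

\begin{proof}
A triangulation with $F$ triangles has genus $g'$ and $n'$ vertices, where $2g'+n'=2g+m$. On the region defining its weight, all the coordinates $u_v$ are $O(L)$. Moreover, $a_{g',n'}\le C^{m+n'}a_{g,1}$. By \eqref{eq:penner} and \eqref{eq:volumes},
\[
W_F\le\sum_{n'}a_{g',n'}V_{g',n'}\frac{(CL)^{n'}}{n'!}\le C^ma_{g,1}\overline V_{2g-2+m}\,e^{CL}\le g^{Cm}a_{g,1}V_{g,1}.
\]
It remains to prove that $b_ga_{g,1}V_{g,1}\le Cg^2V_g$. We do this by applying Lemma~\ref{lem:formula} with one vertex.

Let $T$ have genus $g$ and one vertex. The cell $\mcC(T)$ is a union of lines $x+Ku$, $u\in\mR$. Along such a line the Euclidean angles are constant, and $\Theta$ goes from $\pi(4g-2)$ to $0$. So $\Theta=2\pi$ at some point of the line. By \eqref{eq:trig}, each angle $\beta$ satisfies $|d\beta/du|\le1$, and hence $|d\Theta/du|\le Cg$.

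At a point where $\Theta=2\pi$, put $\tau_t=1/\cosh R_t$. The angle of $t$ between its two shorter sides is a sum of two positive angles $\beta$, one of which has $A\le\pi/3$. This angle is thus at least $\arctan(\tau_t/\sqrt3)\ge\tau_t/2$, so $\sum_t\tau_t\le4\pi$. Two sides of $t$ are noncommuting loops at the vertex, since three points of an orbit of a cyclic subgroup of $\Gamma$ do not lie on a circle. Their parameters satisfy $\lambda\lambda'\ge1$ by \cite[Theorem 8.3.1]{Bea}. Hence $\sinh R_t\ge1$ and $\tau_t^2\le1/2$, which gives
\[
\prod_t\tanh R_t=\prod_t(1-\tau_t^2)^{1/2}\ge\exp\Big(-\sum_t\tau_t^2\Big)\ge e^{-4\pi}.
\]
A pair $(X,q)$ has at most one triangulation with all $\xi_e>0$. So Lemma~\ref{lem:formula} and \eqref{eq:penner} give
\[
4\pi(g-1)V_g\ge4b_g\sum_T\frac1{|\Aut T|}\int_{\mcC(T)}\prod_t\tanh R_t\,d\mu_T\ge\frac cg\,b_g\,a_{g,1}V_{g,1}.\qedhere
\]
\end{proof}

For $T$ of genus $g$ with $m$ vertices, let $\mcR(T)$ be the set of those $x$ that describe a Delaunay triangulation of a typical surface, with all edges of length at least $\sigma$. Call an edge \emph{fragile} if it is a side of a large triangle and $\xi_e<\sigma^{0.7}$. The next lemma removes the angle constraints from $\mu_T$, and shows that fragile edges are rare. It is proved in Appendix~\ref{app:thicken}.

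\begin{lemma}\label{lem:thicken}
For every integer $k\ge0$,
\[
\mu_T\{x\in\mcR(T):\text{at least $k$ edges are fragile}\}\le g^{Cm-k}\,w(T),
\]
where $C$ does not depend on $k$.
\end{lemma}

\subsection{Nearly simplicial embeddings of a cubic graph are rare}\label{sec:rotation}

Let $G$ be a cubic graph with $F$ vertices, possibly with loops and multiple edges. A \emph{dart} is an oriented edge, and there are $N=3F$ darts. A \emph{rotation system} is a choice of cyclic order of the three half-edges at each vertex. It makes $G$ the dual graph of a triangulation. It also defines a permutation $\varphi$ of the darts: $\varphi(d)$ leaves the head of $d$ along the half-edge following the one by which $d$ arrives. The cycles of $\varphi$ go around the vertices of the triangulation.

\begin{definition}\label{def:simple}
Fix a set $Z$ of vertices of $G$ and a rotation system. A \emph{run} is a sequence of darts $d,\varphi(d),\dots,\varphi^j(d)$, with $j\ge0$, such that the heads of all but the last dart lie outside $Z$. These $j$ heads are the \emph{turns} of the run. At each turn the run uses two half-edges, and the dart arriving along the third is a \emph{side dart} of the run.

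The rotation system is \emph{$Z$-simple} if the following holds for all runs $W$ and $W'$: whenever $W'$ arrives at one of its turns along a side dart of $W$, no earlier turn of $W'$ is a turn of $W$.
\end{definition}

Taking for $W$ a run with a single turn, we see that in a $Z$-simple rotation system no run turns twice at the same vertex. A simplicial triangulation is $Z$-simple as soon as $Z$ contains a triangle at each vertex; see the end of Appendix~\ref{app:stable}.

We say that $(G,Z)$ is \emph{expanding} if every set $U$ of vertices satisfies
\begin{equation}\label{eq:expanding}
\min\big(|U\setminus Z|,\,|U^c\setminus Z|\big)\le1600L\,|\partial U|,
\end{equation}
where $\partial U$ is the set of edges between $U$ and its complement $U^c$.

\begin{proposition}\label{prop:rotation}
Suppose that $g\le F\le10g$, that $(G,Z)$ is expanding, and that $|Z|\le F^{2/3}L^{-6}$. Then the proportion of rotation systems of $G$ that are $Z$-simple is at most $\exp(-cF^{2/3}L^{-8})$.
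\end{proposition}

We will reveal a random $Z$-simple rotation system one run at a time. If the new run made its choices by tossing fair coins, it would mix quickly, and by the birthday paradox it would meet some old run twice. Avoiding this costs entropy. The parameters are
\[
\varepsilon=L^{-2},\qquad k=\lceil L^4\rceil,\qquad M=\lfloor F^{2/3}L^{-6}\rfloor,\qquad r=\lfloor\varepsilon F/M\rfloor\sim F^{1/3}L^4 .
\]

Suppose that the cyclic orders are given on a set of at most $\varepsilon F$ vertices, which we call \emph{revealed}. Define a Markov chain $P$ on darts as follows. From a dart $d$ with revealed head, go to $\varphi(d)$. From any other dart, leave its head along one of the two other half-edges, each with probability $1/2$. The matrix $P$ is doubly stochastic. Put $\Pi=\frac1k\sum_{j=1}^kP^j$, let $\mathbf u$ be the uniform distribution on darts, and let $\|\cdot\|$ be the $\ell^1$ norm. The next lemma uses the entropy method for random walks \cite{KV,BDKY}.

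\begin{lemma}\label{lem:mixing}
Under the hypotheses of Proposition~\ref{prop:rotation}, the averages of $\|\Pi(a,\cdot)-\mathbf u\|$ and of $\|\Pi(\cdot,a)-\mathbf u\|$ over all darts $a$ are $o(1)$, uniformly in the revealed data.
\end{lemma}

\begin{proof}
After reversing all darts, the transpose of $P$ is the chain for the opposite cyclic orders. So it suffices to treat $\Pi(a)=\Pi(a,\cdot)$.

Let $(Y_j)$ be the stationary chain, and let $H_j$ be the conditional entropy of $Y_j$ given $Y_0$. The expected relative entropy of $P^{j-1}(Y_1,\cdot)$ with respect to $P^j(Y_0,\cdot)$ is $H_j-H_{j-1}$. The sum of these differences is at most $\log N$. By the inequalities of Pinsker and Jensen,
\[
\mE\,\|\Pi(Y_0)-\Pi(Y_1)\|\le\sqrt{2\log N/k}+2/k=O(L^{-3/2}).
\]
For an unrevealed vertex $v$, let $\Delta_v$ be the sum of $\|\Pi(a)-\Pi(a')\|$ over the six transitions $a\to a'$ at $v$. Then $\sum_v\Delta_v=O(FL^{-3/2})$. These six transitions connect all darts entering or leaving $v$.

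For each vertex $v$, let $\psi(v)$ be the value of $\Pi$ at some dart entering $v$. Along an edge $vw$ we have $\|\psi(v)-\psi(w)\|\le\Delta_v+\Delta_w$ if both ends are unrevealed, and $\|\psi(v)-\psi(w)\|\le2$ otherwise. Apply \eqref{eq:expanding} to the level sets of each coordinate of $\psi$ and integrate over the level. This gives
\[
\sum_{v,w\notin Z}\|\psi(v)-\psi(w)\|\le CFL\sum_{\text{edges }vw}\|\psi(v)-\psi(w)\|\le CF^2L\,(L^{-3/2}+\varepsilon)=o(F^2).
\]
Only $o(N)$ darts have their head revealed or in $Z$. Every other dart $a$, with head $v$, satisfies $\|\Pi(a)-\psi(v)\|\le\Delta_v$. So the average of $\|\Pi(a)-\Pi(a')\|$ over all pairs of darts is $o(1)$. The average of $\Pi(a')$ is $\mathbf u$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rotation}]
Let the proportion be $e^{-\kappa}>0$. Choose a uniformly random $Z$-simple rotation system and, independently, independent uniform darts $d_1,\dots,d_M$. Let $W_i$ be the longest run starting with $d_i$ that has at most $r$ turns. For $I\subset\{1,\dots,M\}$, let $P_I$ and $\Pi_I$ be the matrices obtained by revealing the turns of the runs $W_i$ with $i\in I$. There are at most $Mr\le\varepsilon F$ such turns. We write $P_t$ and $\Pi_t$ when $I=\{1,\dots,t\}$.

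Given $W_1,\dots,W_t$, let $Y_0,\dots,Y_r$ be the stationary chain with matrix $P_t$. Say that it \emph{fails} if there are $i\le t$ and $j<j'<r$ such that
\begin{itemize}
\item none of $Y_0,\dots,Y_{j'}$ has its head in $Z$,
\item the head of $Y_j$ is a turn of $W_i$, and $Y_{j'}$ is a side dart of $W_i$.
\end{itemize}
Let $p_t$ be the conditional probability of failure.

\medskip\noindent\emph{Step 1: $\kappa\ge\sum_{t<M}\mE p_t$.}
Stop $Y$ at the first dart with head in $Z$. Let $\kappa_t$ be the relative entropy of the conditional law of $W_{t+1}$ with respect to the law of the stopped chain. By $Z$-simplicity, $W_{t+1}$ never follows a failing path. Hence $\kappa_t\ge-\log(1-p_t)\ge p_t$.

Since $W_{t+1}$ does not turn twice at a vertex, the stopped chain follows a possible value of $W_{t+1}$ with probability $N^{-1}2^{-j}$, where $j$ is its number of previously unrevealed turns. On the other hand, a possible value of $(W_1,\dots,W_M)$ that reveals $j$ vertices in total has probability at most $e^\kappa N^{-M}2^{-j}$. By the chain rule for relative entropy, $\sum_t\mE\kappa_t\le\kappa$.

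\medskip\noindent\emph{Step 2: there are many well-mixed side darts.}
Fix $t$ with $M/2\le t<M$. For $i\le t$ put $I(i)=\{1,\dots,t\}\setminus\{i\}$. Let $B_0$ be the set of darts $s$ such that, for some $i\le t$,
\begin{itemize}
\item $s$ is a side dart of $W_i$, and its head is not a turn of any run with index in $I(i)$,
\item $\|\Pi_{I(i)}(\cdot,s)-\mathbf u\|\le1/8$.
\end{itemize}
The index $i$ is determined by $s$.

Condition on the rotation system and on all starting darts other than $d_i$; this determines $\Pi_{I(i)}$. For $j<r$, the dart $\varphi^j(d_i)$ is uniform, and so is the dart $s_{ij}$ that enters its head along the third half-edge. The run $W_i$ has $r$ turns, except with probability at most $r|Z|/F\le\varepsilon$. The head of $s_{ij}$ is a turn of another run with probability at most $\varepsilon$. With Lemma~\ref{lem:mixing}, we conclude that $s_{ij}$ satisfies both conditions with probability $1-o(1)$.

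The side darts of one run are distinct. Therefore $\mE|B_0|\ge(1-o(1))tr\ge\varepsilon F/3$. Since $|B_0|\le\varepsilon F$, we have $|B_0|\ge\varepsilon F/6$ with probability at least $1/6$.

\medskip\noindent\emph{Step 3: if $|B_0|\ge\varepsilon F/6$, then $p_t>\varepsilon/1000$.}
Suppose instead that $p_t\le\varepsilon/1000$. For $s\in B_0$ with index $i$, let $\rho(s)$ be the probability, given $Y_k=s$, that one of $Y_0,\dots,Y_{k-1}$ has its head at a turn of $W_i$. Run backwards from $s$, the chains $P_t$ and $P_{I(i)}$ can be coupled to agree for $k$ steps unless this happens. So
\[
\|\Pi_t(\cdot,s)-\Pi_{I(i)}(\cdot,s)\|\le2\rho(s).
\]
If it does happen, then $Y$ fails or one of $Y_0,\dots,Y_k$ has its head in $Z$. Hence
\[
\sum_{s\in B_0}\rho(s)\le N\big(p_t+(k+1)|Z|/F\big)\le(0.003+o(1))\,\varepsilon F .
\]
Thus $B=\{s\in B_0:\rho(s)\le1/16\}$ has at least $\varepsilon F/10$ elements, and each of them satisfies $\|\Pi_t(\cdot,s)-\mathbf u\|\le1/4$.

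Call a dart $a$ \emph{good} if $\|\Pi_t(a,\cdot)-\mathbf u\|\le1/4$. By Lemma~\ref{lem:mixing}, all but $o(N)$ darts are good. A distribution within distance $1/4$ of $\mathbf u$ is at least $1/(2N)$ on at least three quarters of the darts. Therefore
\begin{equation}\label{eq:doeblin}
\Pi_t^2(a,s)\ge\frac1{8N}\qquad\text{for all good $a$ and all $s\in B$.}
\end{equation}

Observe $Y$ at time $0$ and at $J=\lfloor(r-1)/(2k)\rfloor\sim F^{1/3}/2$ further times. The gaps between these times are independent, each being the sum of two independent uniform elements of $\{1,\dots,k\}$. The observations form a stationary chain with matrix $\Pi_t^2$. By \eqref{eq:doeblin}, we can generate this chain as follows. At each step toss an independent coin with success probability $q=|B|/(8N)\ge\varepsilon/240$. If the coin succeeds and the current dart is good, move to the next term of a sequence of independent uniform elements of $B$. Otherwise, move according to the remaining part of the transition probabilities.

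The number of successes is binomial with mean $Jq\to\infty$. The expected number of successes at darts that are not good is $o(Jq)$. So with probability $1-o(1)$, the chain visits the first $\lfloor Jq/2\rfloor$ terms of the independent sequence. Each term is a side dart of one of at most $M$ runs. For any distribution on $M$ values, $j$ independent samples are all distinct with probability at most $\exp(-j(j-1)/(2M))$. Since $(Jq)^2/M\ge cL^2$, two of the visited terms belong to the same run with probability $1-o(1)$.

Finally, $Y$ meets $Z$ with probability at most $(r+1)|Z|/F=o(1)$. So $Y$ fails with probability $1-o(1)$, contradicting $p_t\le\varepsilon/1000$.

\medskip
Steps 2 and 3 give $\mE p_t\ge\varepsilon/6000$ for $M/2\le t<M$. By Step 1, $\kappa\ge c\varepsilon M\ge cF^{2/3}L^{-8}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:prooflower}

The vertex set of a simplicial Delaunay triangulation may be very degenerate, and moving it slightly may change many edges. The last lemma, proved in Appendix~\ref{app:stable}, says that the damage is controlled by the number of fragile edges. It allows for clusters of points that are arbitrarily close together.

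\begin{lemma}\label{lem:stable}
Let $X$ be typical, and let $P\subset X$ be the vertex set of a simplicial Delaunay triangulation with at most $n$ vertices. Let $Q\subset X$ have at most $n$ points and Hausdorff distance at most $4\sigma$ from $P$. Let $T'$ be a Delaunay triangulation of $Q$ with at most $k$ fragile edges. Then there is a set $Z$ of at most $17n+2k$ triangles of $T'$, containing all triangles that are not large, such that the rotation system of the dual graph of $T'$ is $Z$-simple.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $n=\lfloor g^{2/3}L^{-10}\rfloor$. Let $\mathcal E\subset\mcM_g$ be the set of typical surfaces that have a simplicial Delaunay triangulation with at most $n$ vertices. By Lemma~\ref{lem:typical}, it suffices to show that $\operatorname{vol}(\mathcal E)=o(V_g)$.

Put $k=c_4n$, for an integer constant $c_4$ to be chosen, and put $z=17n+2k$. Let $\mathcal S$ be the class of triangulations whose dual graph $G$ has a set $Z$ of at most $z$ vertices such that $(G,Z)$ is expanding and the rotation system is $Z$-simple.

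Let $X\in\mathcal E$, and let $P$ be the vertex set of such a triangulation. Choose a maximal $3\sigma$-separated subset $\{p_1,\dots,p_m\}$ of $P$. Consider the tuples $Q=(q_1,\dots,q_m)$ with $d(q_i,p_i)\le\sigma$ for all $i$. They form a subset of $X^m$ of measure at least $\sigma^{2m}$. Each of them is $\sigma$-separated and has Hausdorff distance at most $4\sigma$ from $P$. So a Delaunay triangulation $T'$ of $Q$ has its coordinates in $\mcR(T')$.

We claim that $T'$ has at least $k$ fragile edges or belongs to $\mathcal S$. Suppose it has fewer than $k$, and take $Z$ from Lemma~\ref{lem:stable}. A set $U$ of triangles has area at least $\frac\pi2|U\setminus Z|$ and boundary length at most $80L|\partial U|$. The bound on the Cheeger constant now gives \eqref{eq:expanding}, which proves the claim.

Now apply Lemma~\ref{lem:formula}, bounding $\tanh R_t$ by $1$. Then apply Lemma~\ref{lem:thicken}, once with $0$ and once with $k$. We obtain
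\begin{equation}\label{eq:final}
\operatorname{vol}(\mathcal E)\le\sum_{m=1}^n\sigma^{-2m}\,m!\,4^m\,b_g\,g^{Cm}\bigg(\sum_{T\in\mathcal S_F}\frac{w(T)}{|\Aut T|}+g^{-k}W_F\bigg),
\end{equation}
where $F=4g-4+2m$ and $\mathcal S_F$ consists of the members of $\mathcal S$ with $F$ triangles, of any genus.

A sum over triangulations with weights $1/|\Aut T|$ equals $(3^FF!)^{-1}$ times the sum over connected gluings of $F$ numbered oriented triangles with numbered sides. The group $(\mathbb Z/2)^F$ acts on these gluings by exchanging the second and third sides of the chosen triangles. The action preserves the dual graph, and hence the weight. A uniform element of the group produces a uniform rotation system on that graph. For large $g$ we have $z\le F^{2/3}L^{-6}$. So Proposition~\ref{prop:rotation} and a union bound over $Z$ give
\[
\sum_{T\in\mathcal S_F}\frac{w(T)}{|\Aut T|}\le(F+1)^z\exp(-cg^{2/3}L^{-8})\,W_F .
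\]
Inserting this and Lemma~\ref{lem:total} into \eqref{eq:final} yields
\[
\frac{\operatorname{vol}(\mathcal E)}{V_g}\le g^{Cn}\Big((10g)^z\exp(-cg^{2/3}L^{-8})+g^{-c_4n}\Big),
\]
where $C$ does not depend on $c_4$. Choose $c_4\ge C+1$. The second term then contributes at most $g^{-n}$. The first contributes at most $\exp\big(O(g^{2/3}L^{-9})-cg^{2/3}L^{-8}\big)$. Both tend to zero.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:thicken}}\label{app:thicken}

In both appendices, $A\lesssim B$ means that $A\le g^CB$ for a constant $C$ that does \emph{not} depend on $c_3$. Thus a quantity that is $\lesssim\sigma^{0.1}$ is smaller than any given power of $1/g$, once $c_3$ is large. We write $|\cdot|$ for the Euclidean norm of a vector and for the Lebesgue measure of a set.

\begin{proof}
Fix a set $\mathcal K$ of $k$ edges, and let $S$ be the set of $x\in\mcR(T)$ for which all edges in $\mathcal K$ are fragile. On $S$ we have $\sigma/2\le\lambda_e\le g^{40}$ for all $e$.

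\medskip\noindent\emph{Step 1: removing the angle constraints.}
For $x\in S$, let $M(x)$ be the derivative at $u=0$ of the map $u\mapsto\Theta(x+Ku)$ on $\mR^m$. It is computed in \cite[Section 6.1]{BPS}. In our normalization,
\[
-\langle u,M(x)u\rangle=\sum_{e=vw}(\tan\beta_e+\tan\beta'_e)\Big((u_v-u_w)^2+\tanh^2(\ell_e/2)\,(u_v+u_w)^2\Big).
\]
The Delaunay condition gives $\beta_e+\beta_e'\ge0$. Since $\tan\beta-\beta$ is odd and increasing, it follows that $\tan\beta_e+\tan\beta_e'\ge\beta_e+\beta_e'$. The numbers $\beta_e+\beta_e'$ add up to $2\pi$ around each vertex. Therefore
\begin{equation}\label{eq:definite}
-\langle u,M(x)u\rangle\ge4\pi\tanh^2(\sigma/2)\,|u|^2\ge\sigma^2|u|^2 .
\end{equation}

By \eqref{eq:det}, the sines of all angles are bounded below by a power of $\sigma$. So by the law of cosines, the first two derivatives of $\Theta$ are bounded by a power of $1/\sigma$ on a ball around $x$ whose radius is a power of $\sigma$. The same holds for $\xi$. Let $\tau$ be a sufficiently high fixed power of $\sigma$. By \eqref{eq:definite} and Taylor's formula, $\Theta(x+Ku)\ne\Theta(x)$ for all nonzero $u\in[-2\tau,2\tau]^m$. Hence the map $(x,u)\mapsto x+Ku$ is injective on $S\times[-\tau,\tau]^m$. Its Jacobian with respect to $\mu_T\times du$ is $|\det M(x)|\ge\sigma^{2m}$. Its image $S^+$ therefore satisfies
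\begin{equation}\label{eq:splus}
\mu_T(S)\le g^{Cm}|S^+| .
\end{equation}
For small enough $\tau$, on $S^+$ we have $\sigma/4\le\lambda_e\le2g^{40}$ and $\xi_e>-\sigma^2$ for all $e$. Moreover, every $e\in\mathcal K$ satisfies $\xi_e<2\sigma^{0.7}$ and is a side of a triangle with all $\lambda\ge1/2$.

\medskip\noindent\emph{Step 2: moving into the cell.}
The Hessian $H$ of $\Phi$ is the quadratic form
\[
\langle y,Hy\rangle=\sum_{\text{corners}}\frac{\lambda_a}{\lambda_b\lambda_c}\,(y_a-y_b-y_c)^2 .
\]
In one triangle the three squares add up to at least $y_a^2+y_b^2+y_c^2$. So $\Phi$ is strictly convex, and $\xi=-\nabla\Phi$ is injective. Within $\ell^\infty$-distance $1/10$ of $S^+$, all coefficients are $\gtrsim\sigma$, and each edge in $\mathcal K$ lies in a triangle whose coefficients are $\gtrsim1$. Writing $y_{\mathcal K}$ for the restriction of $y$ to $\mathcal K$, we get
\[
|y|\lesssim\sigma^{-1/2}\langle y,Hy\rangle^{1/2},\qquad|y_{\mathcal K}|\lesssim\langle y,Hy\rangle^{1/2}.
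\]

Put $J=\lfloor\sigma^{-0.1}/3\rfloor$. For $j\in\{0,\dots,J-1\}^{\mathcal K}$, define $v\in\mR^E$ by $v_e=\sigma^2+3\sigma^{0.7}j_e$, where $j_e=0$ for $e\notin\mathcal K$. Then $y=H^{-1}v$ satisfies
\[
\langle y,Hy\rangle=\langle v,y\rangle\lesssim\sigma^2|y|+\sigma^{0.6}|y_{\mathcal K}|\lesssim\sigma^{0.6}\langle y,Hy\rangle^{1/2}.
\]
Hence $|y|\lesssim\sigma^{0.1}$, and so $|y|\le1/(10E)$. Starting from $x\in S^+$, the flow of the vector field $-H^{-1}v$ therefore exists for time $1$. It ends at a point $x'$ with
\[
\xi(x')=\xi(x)+v,\qquad|x'-x|\le1/(10E).
\]
The map $x\mapsto x'$ is injective, and its Jacobian is $\det H(x)/\det H(x')$. Each coefficient of $H$ changes by a factor of at most $e^{3/(10E)}$, so this Jacobian is at least $1/2$.

The image of $S^+$ lies in the region defining $w(T)$. On it we have $3\sigma^{0.7}j_e<\xi_e<3\sigma^{0.7}(j_e+1)$ for $e\in\mathcal K$, so the images for different $j$ are disjoint. It follows that $|S^+|\le2J^{-k}w(T)$. There are at most $E^k$ choices of $\mathcal K$, and $E/J\le1/g$ if $c_3$ is large. Together with \eqref{eq:splus}, this proves the lemma.
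\end{proof}

\section{Proof of Lemma~\ref{lem:stable}}\label{app:stable}

\begin{proof}
Let $T$ be the given triangulation of $P$. We lift $T$ and $T'$ to the hyperboloid model in $\mR^{2,1}$, with Lorentz product $\langle\cdot,\cdot\rangle$, and we write $\tilde P,\tilde Q$ for the lifted vertex sets. To a lifted triangle $t$ with circumcenter $o_t$ we associate the linear form
\[
f_t(z)=-\langle z,o_t\rangle/\cosh R_t .
\]
It equals $1$ at the vertices of $t$ and is at least $1$ at all vertices of the same triangulation. Each computation below involves only points within distance $O(L)$ of a given triangle, and we use coordinates centered at a point of that triangle. All points and forms then have Euclidean norm $\lesssim1$, and hyperbolic and Euclidean distances are comparable up to factors $\lesssim1$.

Call a triangle of $T'$ \emph{firm} if it is large and has no fragile side. Let $t'$ be a firm triangle with vertices $q_1,q_2,q_3$. Write $z=\sum_iy_i(z)q_i$, so that $f_{t'}=y_1+y_2+y_3$. Since $D_{t'}\ge4$, the linear forms $y_i$ have norm $\lesssim1$.

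\medskip\noindent\emph{Step 1: every $z\in\tilde Q$ within distance $O(L)$ of $t'$ satisfies}
\begin{equation}\label{eq:gap}
\min_i|z-q_i|\lesssim\sigma^{-0.7}\,(f_{t'}(z)-1).
\end{equation}
Let $t''$ be the neighbor of $t'$ across $e=q_1q_2$. Let $o$ be the midpoint of $e$, and let $\mathbf n$ be the unit normal of $e$ with $\langle q_3,\mathbf n\rangle>0$. With $s,s'$ as in Section~\ref{sec:prelim}, the two circumcenters are $\cosh s\,o+\sinh s\,\mathbf n$ and $\cosh s'\,o-\sinh s'\,\mathbf n$. Therefore
\[
f_{t'}(z)-1\ge f_{t'}(z)-f_{t''}(z)=-\frac{\tanh s+\tanh s'}{\cosh(\ell_e/2)}\,\langle z,\mathbf n\rangle .
\]
By \eqref{eq:trig}, $\tanh s$ is an odd function of $\cos A$ with derivative at least $\tanh(\ell_e/2)$. So the fraction is at least $\frac12\xi_e\tanh^2(\ell_e/2)\ge\sigma^{0.7}/5$. Moreover, $\langle z,\mathbf n\rangle=y_3(z)\,D_{t'}/\sinh\ell_e$.

Write $\vartheta$ for the right-hand side of \eqref{eq:gap}. We have shown that the negative part of $y_3(z)$ is $\lesssim\vartheta$, and the same holds for $y_1$ and $y_2$. Also $0\le\sum_iy_i(z)-1\le\vartheta$. So $z$ is at distance $\lesssim\vartheta$ from a convex combination $\bar z=\sum_i\bar y_iq_i$. Now
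\[
\langle z,z\rangle=-1,\qquad\langle\bar z,\bar z\rangle=-1-2\sum_{i<j}\bar y_i\bar y_j\big(\cosh d(q_i,q_j)-1\big),
\]
and the sides of $t'$ have length at least $\pi/2$. Hence $\sum_{i<j}\bar y_i\bar y_j\lesssim\vartheta$. This means that $\bar z$ is at distance $\lesssim\vartheta$ from a vertex, which proves \eqref{eq:gap}.

\medskip\noindent\emph{Step 2: there is a triangle of $T$ whose vertices are at distance $\lesssim\sigma^{0.3}$ from $q_1,q_2,q_3$.}
Put $b=(q_1+q_2+q_3)/3$. Let $t$ be a lifted triangle of $T$, with vertices $p_1,p_2,p_3$, that meets the ray through $b$. Then $b=\sum_jw_jp_j$ with $0\le w_j\lesssim1$. Each $q_i$ is within $4\sigma$ of $\tilde P$, so
\[
1-\sum_jw_j=1-f_t(b)\lesssim\sigma .
\]
Choose $z_j\in\tilde Q$ within $4\sigma$ of $p_j$. Since $\sum_jw_jf_{t'}(p_j)=f_{t'}(b)=1$, we obtain $\sum_jw_j(f_{t'}(z_j)-1)\lesssim\sigma$. By \eqref{eq:gap}, there are indices $i(j)$ such that
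\[
\sum_jw_j\,|p_j-q_{i(j)}|\lesssim\sigma^{0.3}.
\]
Applying $y_i$ to $b-\sum_jw_jq_{i(j)}$ shows that, for each $i$, the sum of the $w_j$ with $i(j)=i$ is $1/3+o(1)$. So $j\mapsto i(j)$ is a bijection and every $w_j$ is $1/3+o(1)$. The claim follows.

We call $t$ the \emph{companion} of $t'$ and number its vertices so that $p_i$ is close to $q_i$. Any triangle whose vertices are this close to those of $t'$ has the same orientation as $t'$ and meets the ray through $b$ in its interior. So the companion is unique, and distinct firm triangles have distinct companions. By uniqueness the construction commutes with $\Gamma$. It thus defines an injective map from the firm triangles of $T'$ to the triangles of $T$.

\medskip\noindent\emph{Step 3: companions of neighbors are usually neighbors.}
Let $t'$ and $t''$ be firm and share the side $q_1q_2$. Let $t_*$ be the triangle of $T$ across the side $p_1p_2$ of the companion of $t'$. We claim that if $t_*$ is large, then it is the companion of $t''$.

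Let $q_4$ be the third vertex of $t''$, let $p_*$ be the third vertex of $t_*$, and put
\[
z=\tfrac12(q_1+q_2)+\sigma^{0.1}q_4 .
\]
In the basis formed by the vertices of the companion of $t''$, the coordinates of $z$ differ from $(\frac12,\frac12,\sigma^{0.1})$ by $\lesssim\sigma^{0.3}$, so they are positive.

Now use the basis $p_1,p_2,p_*$, whose determinant is at least $4$ in absolute value. The first two coordinates of $z$ are $\frac12+o(1)$. The third differs by $\lesssim\sigma^{0.3}$ from
\[
\sigma^{0.1}\,\frac{\det(p_1,p_2,q_4)}{\det(p_1,p_2,p_*)} .
\]
The numerator is within $o(1)$ of $\det(q_1,q_2,q_4)$, which is at least $4$ in absolute value. The points $q_4$ and $p_*$ lie on the same side of the line $p_1p_2$. So the ratio is positive and $\gtrsim1$, and the third coordinate is positive as well. The ray through $z$ thus meets the interiors of both triangles, which proves the claim.

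\medskip\noindent\emph{Step 4: the set $Z$.}
At each vertex of $T$, mark one incident triangle. Let $Z$ consist of the following triangles of $T'$:
\begin{itemize}
\item those that are not firm, of which there are at most $4n+2k$;
\item the firm ones whose companion is adjacent to a triangle of $T$ that is not large, of which there are at most $12n$;
\item the firm ones whose companion is marked, of which there are at most $n$.
\end{itemize}
The turns of a run in the dual graph of $T'$ are consecutive triangles around a vertex of $T'$, none of them in $Z$. By Step 3, their companions are consecutive triangles around a vertex of $T$, with corners corresponding to corners. None of these companions is marked, so they do not include all the triangles around that vertex.

Suppose that two runs $W$ and $W'$ violate Definition~\ref{def:simple}, and let their companions go around the vertices $v$ and $v'$ of $T$. Then the companions of $W'$ enter some triangle $t$ through the side opposite to $v$, so the next side around $v'$ is the edge $vv'$. An earlier companion $t_0$ of $W'$ also contains both $v$ and $v'$. Since $T$ is simplicial, $v\ne v'$ and only two triangles contain both vertices. So $t_0$ is either $t$ or the triangle that follows $t$ around $v'$. In both cases the companions from $t_0$ to $t$ include all the triangles around $v'$. This contradiction shows that the rotation system is $Z$-simple.
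\end{proof}

\end{document}
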